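\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[LDP for a boundary time crystal]{Large Deviation Principle for the
Photon Count of a Boundary Time Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large deviations of the number of photons emitted by $N$
driven two-level atoms that decay collectively, in the limit of long times
followed by large $N$. This mean field system is the standard example of a
boundary time crystal. For all positive values of the driving and of the
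counting parameter, we prove that the normalized principal eigenvalue of the
tilted Lindblad generator converges, and we compute its limit. The limit is
algebraic in the upper tail and is determined by an elliptic integral in the
lower tail. In the time crystal phase the rate function vanishes on an
interval and is exactly Poissonian on an adjacent interval. The main
difficulty is that the tilted generator is neither self-adjoint nor the
generator of a classical Feynman--Kac semigroup, and its limit Hamiltonian is
not convex. We combine a maximum principle for coherent states with a control
representation and an explicit min-max subsolution.
\end{abstract}

\maketitle

\section{Introduction}

Ensembles of atoms that are driven coherently and radiate into a common mode
have been studied since the 1970s under the name of cooperative resonance
fluorescence \cite{DC,Car}. They have since become the standard example of a
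boundary time crystal \cite{Iem}, and have motivated both experiments
\cite{Fer} and proposals for quantum sensors \cite{CCL}. The basic model has
one parameter $\omega$, the ratio of the driving to the decay rate. As the
number $N$ of atoms tends to infinity, the magnetization follows an ordinary
differential equation on the sphere \cite{Car,CL}. For $\omega<1$ this
equation has a stable equilibrium. For $\omega>1$ it has a continuous family
of closed orbits.

What is observed in such a system is the emitted light. For fixed $N$, the
number of photons emitted over a long time satisfies a large deviation
principle (LDP). Its rate function is the Legendre transform of the principal
eigenvalue of a tilted Lindblad generator \cite{GL}, and dynamical phase
transitions are the singularities that this eigenvalue develops as
$N\to\infty$. In this paper we find the limit of the eigenvalue, and hence of
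the rate function, over the whole range of parameters.

The closest earlier work is numerical or asymptotic in a formal sense. Cabot,
Muhle, Carollo and Lesanovsky \cite{CMCL} computed the analogous eigenvalue
for a homodyne current at finite $N$, and found evidence of a first order
transition at zero tilt when $\omega>1$. They also observed that for
$\omega<1$ the stationary state is nearly an eigenvector of the jump operator,
which suggests Poisson statistics. Fluctuations of the photon count are
studied in \cite{CCL}, and by He and Duan \cite{HD}, who relate their large
size to a slow diffusion among the closed orbits. Instanton equations for
metastable collective spins are derived in \cite{PCE}. To our knowledge, the
limit eigenvalue for the photon count has not been identified beyond the
Poisson approximation, and its existence has not been proved.

Classical large deviation theory does not apply directly. In coherent state
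coordinates the tilted generator is a second order operator whose symbol
changes type, so there is no underlying diffusion and no comparison principle.
We use test functions, as in the PDE approach to large deviations \cite{EI},
and we replace ellipticity by plurisubharmonicity (Lemma \ref{touch}). The
lower bound comes from choosing a control. In the lower tail it also uses a
Hubbard--Stratonovich representation by a diffusion on $SL_2(\mathbb R)$, of
the kind introduced in \cite{HC,RG}. The optimal path there runs around a great
circle, and its value is given by a one-dimensional cell problem in the sense
of \cite{LPV}. The delicate point is the upper bound, which must show that no
path off this circle does better. We extend a subsolution from the circle to
the sphere by a min-max over the hyperbolic plane. The kernel that we use is
analogous to the generating function of a B\"acklund transformation \cite{KS}
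for a two-particle system of Inozemtsev type \cite{Ino}, but the proof needs
no integrability theory.

The paper is organized as follows. Section \ref{s-model} describes the model
and Section \ref{s-main} states the results. Section \ref{s-ham} introduces
the limit Hamiltonian and establishes its properties. Section \ref{s-rep}
contains the control inequality and the stochastic representation. The upper
and lower bounds on the eigenvalue are proved in Sections \ref{s-upper} and
\ref{s-lower}, and the LDP is deduced in Section \ref{s-ldp}.

\section{The Collective Spin System}\label{s-model}

\subsection{Model Description}

Let $j\doteq N/2$. The state space is the symmetric subspace of
$(\mathbb C^2)^{\otimes N}$, which has dimension $N+1$. Let
\[
\sigma_+\doteq\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\sigma_-\doteq\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\sigma_0\doteq\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},
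\]
and let $J_+,J_-,J_0$ be the sums of these matrices over the $N$ factors.
Recall that $J_+J_-=j(j+1)-J_0^2+J_0$. Fix $\omega>0$, and for $z>0$ define
\[
K\doteq\frac\omega2(J_+-J_-)-\frac1{2j}J_+J_-,\qquad
\mathcal L_z\rho\doteq K\rho+\rho K^*+\frac zjJ_-\rho J_+ .
\]
The master equation is $\dot\rho=\mathcal L_1\rho$. Up to a rotation about the
vertical axis, this is the model of \cite{Iem,CMCL} with unit decay constant.

\subsection{The Counting Process}

Let $P^N(t)$ be the number of photons emitted in $[0,t]$, starting from an
arbitrary density matrix $\rho_0^N$. Its law is given by
$\mathbb E[z^{P^N(t)}]=\tr(e^{t\mathcal L_z}\rho_0^N)$. Let $\Lambda_N(z)$ be
the largest real part of an eigenvalue of $\mathcal L_z$. The following lemma
is standard.

\begin{lemma}\label{pf}
The function $\Lambda_N$ is real analytic on $(0,\infty)$, and there is a
positive definite matrix $X=X_N(z)$ such that
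\begin{equation}\label{eig}
K^*X+XK+\frac zjJ_+XJ_-=\Lambda_N(z)X .
\end{equation}
Moreover, $t^{-1}\log\mathbb E[z^{P^N(t)}]\to\Lambda_N(z)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The matrix $J_-$ is a single Jordan block, so its invariant subspaces are
spanned by initial segments of the eigenbasis of $J_0$. Because $\omega>0$, no
proper nonzero one is invariant under $K$. By the Dyson expansion in the jump
term, $e^{\mathcal L_z}$ therefore sends nonzero positive semidefinite matrices
to positive definite ones. The spectral radius of such a map is a simple
eigenvalue, with positive definite left and right eigenvectors \cite{EH}. This
gives \eqref{eig} and analyticity. The last claim follows since the identity
matrix lies between two positive multiples of $X$.
\end{proof}

\subsection{The Law of Large Numbers Limit}

We recall the mean field dynamics only in order to interpret the results. The
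limits $(m_-,m_0)$ of the expectations of $(J_-,J_0)/j$ satisfy \cite{Car,CL}
\[
\dot m_-=m_0(m_--\omega),\qquad \dot m_0=\omega\re m_--|m_-|^2,\qquad
|m_-|^2+m_0^2=1,
\]
and photons are emitted at rate approximately $j|m_-|^2$. For $\omega<1$ the
stable equilibrium has $m_-=\omega$. For $\omega>1$, the time averages of
$|m_-|^2$ over the different orbits fill the interval $[k_*,1]$, where
\[
k_*\doteq\omega^2-\omega\sqrt{\omega^2-1}.
\]

\section{Main Results}\label{s-main}

\subsection{The Limit of the Principal Eigenvalue}

For $0<z<1$ and $q\ge0$, let
\[
Q(y)\doteq\omega y^2-2y+\omega(2z-1),\qquad
\mathcal A(z,q)\doteq\int_{-\infty}^\infty
\frac{\sqrt{Q(y)^2+4q(z+y^2)}-Q(y)}{2(z+y^2)}\,dy .
\]
The integral is finite. As a function of $q$ it is continuous, strictly
increasing and unbounded, so we can define
\[
q(z)\doteq\min\bigl\{q\ge0:\mathcal A(z,q)\ge\pi\omega(1-z)/\sqrt z\bigr\}.
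\]

\begin{theorem}\label{t-eig}
For all $\omega>0$ and $z>0$, the limit
$\Lambda(z)\doteq\lim_{N\to\infty}\Lambda_N(z)/j$ exists. If $z<1$, then
\begin{equation}\label{low}
\Lambda(z)=\omega^2(z-1)+q(z).
\end{equation}
If $z\ge1$, then
\begin{enumerate}
\item[(a)] $\Lambda(z)=\omega^2(z-1)$ when $\omega^2(2z-1)\le1$;
\item[(b)] $\Lambda(z)=z-1$ when $z\le\omega$;
\item[(c)] otherwise $\Lambda(z)=z/h^2-1+\omega(h-1/h)$, where $h>1$ is the
solution of $\omega h(1+h^2)=2z$.
\end{enumerate}
\end{theorem}

The upper bound is proved in Section \ref{s-upper} and the lower bound in
Section \ref{s-lower}. Until then, $\Lambda(z)$ denotes the value given by
these formulas.

\subsection{The Large Deviation Principle}

For $k>0$ let
\[
I(k)\doteq\sup_{z>0}\,[k\log z-\Lambda(z)],\qquad \ell(k)\doteq k\log k-k+1,
\]
and for $k\ge\omega$ let
$\ell_\omega(k)\doteq\ell(k)+2k\operatorname{arcosh}(k/\omega)
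-2\sqrt{k^2-\omega^2}$.

\begin{theorem}\label{t-ldp}
For all initial states and all $0<k_1<k_2$,
\[
\lim_{N\to\infty}\lim_{t\to\infty}\frac1{jt}\log
\mathbb P\Bigl(k_1\le\frac{P^N(t)}{jt}\le k_2\Bigr)=-\min_{[k_1,k_2]}I .
\]
The rate function has the following properties.
\begin{enumerate}
\item[(i)] If $\omega\ge1$, then $I=\ell$ on $[1,\omega]$ and $I=\ell_\omega$
on $[\omega,\infty)$.
\item[(ii)] If $\omega<1$, then $I(k)=\omega^2\ell(k/\omega^2)$ for
$\omega^2\le k\le(1+\omega^2)/2$, and $I(k)=\ell_\omega(k)$ for larger $k$.
\item[(iii)] If $\omega>1$, then $I(k)=0$ if and only if $k_*\le k\le1$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{s-ldp}. Part (iii) shows that the photon count
has a first order dynamical transition at zero tilt throughout the time crystal
phase. Part (i) shows a second singularity at $k=\omega$.

\begin{remark}
For $\omega<1$ we have $q(z)=0$ when $z$ is close to $1$, so the Poisson
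approximation is exact there. It can fail far in the lower tail. The integral
$\mathcal A(z,0)$ is elementary, and
\[
\lim_{z\downarrow0}\Bigl[\frac{\pi\omega(1-z)}{\sqrt z}-\mathcal A(z,0)\Bigr]
=4\sqrt{1+\omega^2}-4\operatorname{arsinh}(1/\omega).
\]
This is positive exactly when $\omega$ exceeds the Laplace limit constant
$0.6627\ldots$, and in that case $q(z)>0$ for all small $z$.
\end{remark}

\section{Properties of the Limit Hamiltonian}\label{s-ham}

\subsection{A Maximum Principle}

Let $\mathcal F$ be the class of real functions on
$\mathbb C^2\setminus\{0\}$ that satisfy $\Phi(c\xi)=\Phi(\xi)+\log|c|^2$ for
$c\in\mathbb C\setminus\{0\}$. For $Y\in\{-,0,+\}$ let
$D_Y\doteq\sum_i(\sigma_Y\xi)_i\,\partial/\partial\xi_i$, where the derivatives
are holomorphic. At a point of differentiability, define
$s=s(\Phi,\xi)=(s_-,s_0,s_+)\in\mathbb C^3$ by $s_Y\doteq2D_Y\Phi(\xi)$. This
vector depends only on the complex line through $\xi$. If $\xi=(1,u)$ and
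$p=2\partial_u\Phi(1,u)$, then
\begin{equation}\label{chart}
s=(p,\;1-up,\;2u-u^2p).
\end{equation}
In particular $s_+s_-+s_0^2=1$. Define
\[
H(s)\doteq z|s_-|^2+\re(s_0^2)+\omega\re(s_+-s_-)-1,\qquad
\bar H(s)\doteq H(s)+(\im s_0)^2 .
\]
The function $\bar H$ is convex on $\mathbb C^3$, while $H$ is not. With $X$ as
in \eqref{eig}, let
\[
F(\xi)\doteq\langle\xi^{\otimes N},X\xi^{\otimes N}\rangle,\qquad
\Phi_N\doteq N^{-1}\log F\in\mathcal F,
\]
where the inner product is linear in its second argument.

\begin{lemma}\label{touch}
Suppose that $\Phi$ is of class $C^2$ near a unit vector $\xi$, and that
$\Phi_N-\Phi$ has a local maximum at $\xi$. Then
\[
|\Lambda_N(z)/j-H(s(\Phi,\xi))|\le C/N,
\]
where $C$ depends only on $z$ and on bounds for the first two derivatives of
$\Phi$ at $\xi$.
\end{lemma}

\begin{proof}
Since $J_Y\xi^{\otimes N}=D_Y\xi^{\otimes N}$, equation \eqref{eig} gives
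\[
\Lambda_NF=\omega\re(D_+-D_-)F-\frac1j\re D_-D_+F+\frac zjD_-\bar D_-F .
\]
Substituting $F=e^{2j\Phi_N}$ and using $s_+s_-=1-s_0^2$, we obtain
\[
\Lambda_N/j=H(s(\Phi_N,\xi))+\frac2j\bigl(zD_-\bar D_-\Phi_N
-\re D_-D_+\Phi_N\bigr).
\]
At the maximum the gradients of $\Phi_N$ and $\Phi$ agree, and the real
Hessians satisfy $\nabla^2\Phi_N\le\nabla^2\Phi$. Now $F$ is a sum of squared
moduli of polynomials, so $\Phi_N$ is plurisubharmonic. Hence
$\nabla^2\Phi_N(v,v)\ge-\nabla^2\Phi_N(iv,iv)\ge-\nabla^2\Phi(iv,iv)$ for every
$v$. Thus $\nabla^2\Phi_N(\xi)$ is bounded on both sides, uniformly in $N$.
\end{proof}

\begin{lemma}\label{sub}
If $\Phi\in\mathcal F$ is locally Lipschitz and $\bar H(s(\Phi,\xi))\le E$ for
almost every $\xi$, then $\limsup_N\Lambda_N(z)/j\le E$.
\end{lemma}

\begin{proof}
Let $\Phi^\delta(\xi)$ be the average of $\Phi(\mathsf g\xi)$ over
$\mathsf g\in SU(2)$, with respect to a smooth probability density supported
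within distance $\delta$ of the identity. Then $\Phi^\delta\in\mathcal F$ is
smooth. Since $s(\Phi,\cdot)$ is bounded, $s(\Phi^\delta,\xi)$ differs by
$O(\delta)$ from the average of $s(\Phi,\mathsf g\xi)$. By convexity,
$H(s(\Phi^\delta,\xi))\le\bar H(s(\Phi^\delta,\xi))\le E+O(\delta)$ for all
$\xi$. The function $\Phi_N-\Phi^\delta$ is continuous on the projective line,
so it attains its maximum. Apply Lemma \ref{touch}, send $N\to\infty$, and then
send $\delta\to0$.
\end{proof}

\subsection{The Hamiltonian on the Real Circle}\label{s-real}

In this subsection $z<1$. Here and below, $\eps\doteq1-z$. If $u=y$ and $p$ are
real, then by \eqref{chart}
\[
H=(z+y^2)(\omega-p)^2-Q(y)(\omega-p)-\omega^2\eps .
\]
Let $E\ge-\omega^2\eps$ and $q=E+\omega^2\eps$. The smaller solution $p$ of
$H=E$ is
\begin{equation}\label{pE}
p_E(y)=\frac{2y+\omega\eps}{z+y^2}
-\frac{\sqrt{Q(y)^2+4q(z+y^2)}-Q(y)}{2(z+y^2)} .
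\end{equation}
If $q>0$, then $p_E<\omega$, because $H<E$ at $p=\omega$.

To include $y=\infty$, let $\eta_\theta\doteq(\cos\frac\theta2,\sin\frac\theta2)$
and $y=\tan\frac\theta2$. Suppose that $\Phi\in\mathcal F$ is differentiable and
invariant under complex conjugation, and let
$v=\partial_\theta\Phi(\eta_\theta)$. Then $s(\Phi,\eta_\theta)$ is real, with
\begin{equation}\label{sreal}
s_-=\sin\theta+v(1+\cos\theta),\qquad s_0=\cos\theta-v\sin\theta,\qquad
s_+-s_-=-2v .
\end{equation}
We write $H_0(\theta,v)\doteq zs_-^2+s_0^2-2\omega v-1$ for the resulting value
of $H$. Let $v_E(\theta)$ be the value of $v$ for which $s_-=p_E(y)$, and set
\[
f_E(\theta)\doteq\tfrac12\partial_vH_0(\theta,v_E(\theta)),\qquad
W(E)\doteq\int_{-\pi}^\pi v_E(\theta)\,d\theta .
\]

\begin{lemma}\label{circle}
The functions $v_E$ and $f_E$ extend to $2\pi$-periodic Lipschitz functions,
and $H_0(\theta,v_E(\theta))=E$. If $E>-\omega^2\eps$, they are smooth and
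$f_E<0$. Furthermore, with $\Lambda=\Lambda(z)$:
\begin{enumerate}
\item[(i)] $W(E)<0$ for $E>\Lambda$, and $W(\Lambda)\le0$;
\item[(ii)] if $q(z)>0$ then $W(\Lambda)=0$, and if $q(z)=0$ then $f_\Lambda$
has a zero;
\item[(iii)] $\Lambda>-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Away from $\theta=\pi$ the first assertions follow from \eqref{pE} and from
\[
f_E=-\tfrac12(1+\cos\theta)\sqrt{Q(y)^2+4q(z+y^2)} .
\]
Since $H_0(\pi,v)=-2\omega v$, the smaller root continues smoothly through
$\theta=\pi$, with $f_E(\pi)=-\omega$. Next,
$v_E\,d\theta=(p_E-2y/(1+y^2))\,dy$, so that
\[
W(E)=\pi\omega\eps/\sqrt z-\mathcal A(z,q).
\]
This gives (i) and the first part of (ii). If $q(z)=0$, then
$\mathcal A(z,0)>0$. Hence $Q$ has a real zero, and $f_\Lambda$ vanishes there.
Finally, $H_0\ge-2\omega v-1$, with strict inequality at $\theta=\pi$.
Integrating this with $v=v_\Lambda$ gives
$2\pi(\Lambda+1)>-2\omega W(\Lambda)\ge0$.
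\end{proof}

\section{The Control Representation}\label{s-rep}

Given $T>0$ and a continuous control $w:[0,T]\to\mathbb R$, let $M_t$ solve
$\dot M=(K+w(t)J_-)M$ with $M_0=1$. We write $\gamma(M)$ for the logarithm of
the spectral radius of a matrix $M$.

\begin{lemma}\label{control}
$T\Lambda_N(z)\ge2\gamma(M_T)-\dfrac jz\displaystyle\int_0^Tw^2\,dt$.
\end{lemma}

\begin{proof}
Let $\|\psi\|_X^2\doteq\langle\psi,X\psi\rangle$ and $\psi_t=M_t\psi_0$. By
\eqref{eig} and the Cauchy--Schwarz inequality,
\[
\frac d{dt}\|\psi\|_X^2\le\Lambda_N\|\psi\|_X^2-\frac zj\|J_-\psi\|_X^2
+2|w|\,\|\psi\|_X\|J_-\psi\|_X
\le\Bigl(\Lambda_N+\frac jzw^2\Bigr)\|\psi\|_X^2 .
\]
Integrate, and take $\psi_0$ to be an eigenvector of $M_T$.
\end{proof}

For $\beta\in L^2[0,T]$, let $G_t\in SL_2(\mathbb R)$ solve
\begin{equation}\label{G}
\dot G=\Bigl[\frac\omega2(\sigma_+-\sigma_-)+w\sigma_-+\beta\sigma_0\Bigr]G,
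\qquad G_0=1,
\end{equation}
and let $Z_t=\int_0^t\beta$. The matrix $e^{-Z_t\sigma_0}G_t$ solves an equation
that involves $Z$ but not its derivative. So $Z\mapsto G_T$ extends to a
continuous map on paths in $C[0,T]$ that start at zero, and for a
semimartingale $Z$ it gives the Stratonovich solution of \eqref{G} \cite{Doss}.

\begin{lemma}\label{HS}
Let $Z_t=j^{-1/2}B_t-t/(2j)$, where $B$ is a standard Brownian motion. Then
\[
\tr M_T=e^{-(j+1)T/2}\,\mathbb E[\chi_N(G_T)],\qquad
\chi_N(G)\doteq\sum_{i=0}^N\tau^{N-2i},
\]
where $\tau^{\pm1}$ are the eigenvalues of $G$. Also,
$\mathbb E\|G_T\|^{2N}\le e^{CN}$ with $C$ independent of $N$.
\end{lemma}

\begin{proof}
By It\^o's formula, the restriction of $\mathbb E[G_t^{\otimes N}]$ to the
symmetric subspace solves the linear equation with coefficient
\[
\frac\omega2(J_+-J_-)+wJ_-+\frac{J_0^2-J_0}{2j}=K+wJ_-+\frac{j+1}2 .
\]
Taking traces gives the identity. For fixed $\xi\ne0$, the process
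$\log|G_t\xi|$ has bounded drift, and its quadratic variation is at most
$t/(4j)$. This gives the moment bound.
\end{proof}

\section{Proof of the Upper Bound}\label{s-upper}

\subsection{Quadratic Test Functions}

For $\zeta=m+ih$ in the upper half plane, with its hyperbolic metric, let
\[
A_\zeta(\xi)\doteq\frac{|\xi_2-m\xi_1|^2+h^2|\xi_1|^2}{h},\qquad
\Pi_\xi\doteq-2\partial_\zeta\log A_\zeta(\xi),
\]
and define
\[
H^*(\zeta,\Pi)\doteq\re\Bigl[\tfrac12(z+\zeta^2)(\Pi^2+h^{-2})
-\omega(1+\zeta^2)\Pi\Bigr].
\]
We call $\xi$ \emph{nonreal} if $\im(\bar\xi_1\xi_2)\ne0$.

\begin{lemma}\label{forms}
Let $s=s(\log A_\zeta,\xi)$ and $\Pi=\Pi_\xi$. Then
\begin{gather}
\re\Pi=\re s_-,\qquad|\Pi|^2+(\im s_-)^2=h^{-2},\label{f1}\\
\bar H(s)=H^*(\zeta,\Pi)-\tfrac12(|\zeta|^2-z)(\im s_-)^2,\label{f2}\\
\partial_\zeta\Pi=\tfrac12\Pi^2+i\Pi/h,\qquad
\partial_{\bar\zeta}\Pi=\tfrac12|\Pi|^2-h^{-2}.\label{f3}
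\end{gather}
The function $\zeta\mapsto\log A_\zeta(\xi)$ is convex along geodesics, and
strictly convex if $\xi$ is nonreal.
\end{lemma}

\begin{proof}
By continuity we may take $\xi=(1,u)$. Let
\[
\varrho=|u-m|^2+h^2,\qquad p=p_1+ip_2=\frac{2(\bar u-m)}\varrho,\qquad
n=\frac{h^2-|u-m|^2}\varrho .
\]
Then $n^2+h^2|p|^2=1$ and $\Pi=p_1+in/h$, which gives \eqref{f1}. By
\eqref{chart}, $s=(p,\;n-mp,\;2mn-m^2p+h^2\bar p)$. Therefore
\begin{equation}\label{f4}
\bar H(s)=(z-h^2)|p|^2+m^2p_1^2-2mnp_1+\omega\bigl[2mn+(h^2-m^2-1)p_1\bigr].
\end{equation}
Expanding $H^*$ gives the same expression, with its first two terms replaced by
$(z+m^2-h^2)(p_1^2+p_2^2/2)$. This proves \eqref{f2}. The identities \eqref{f3}
follow by differentiating $\Pi=2(\re u-\bar\zeta)/\varrho-i/h$.

Finally, $A_\zeta(\xi)$ is a linear combination of $1/h$, $m/h$ and
$|\zeta|^2/h$, which are the coordinates of the hyperboloid model. So $A''=A$
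along unit speed geodesics, and $(\log A)''\ge1-h^2|\Pi|^2=h^2p_2^2$. This is
positive when $\xi$ is nonreal.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t-eig} for $z\ge1$]
Apply Lemma \ref{sub} to $\log A_{ih}$ with $h\ge1$. By \eqref{f4},
$\bar H\le\phi(|p|)$, where $|p|\le1/h$ and
\[
\phi(r)\doteq(z-h^2)r^2+\omega(h^2-1)r .
\]
In case (a) take $h^2=2z-1$, so that
$\phi(r)=(z-1)(2\omega r-r^2)\le\omega^2(z-1)$. In case (b) take $h=1$. In case
(c) take $h$ as in the theorem, and note that $\omega^2(2z-1)>1$ implies
$\omega h>1$. The affine function $\phi'$ is nonnegative at $0$, and
$\phi'(1/h)=2h(\omega h-1)>0$. Hence $\phi\le\phi(1/h)=\Lambda(z)$ on $[0,1/h]$.
\end{proof}

\subsection{Construction of the Subsolution}

For the rest of this section, fix $z<1$ and $E>\Lambda(z)$. Let
$R(\theta)\doteq\int_0^\theta v_E$. By Lemma \ref{circle}, $R$ is smooth and
$R(\pi)<R(-\pi)$.

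The construction rests on a symmetry of $H^*$. Let
\[
g(\zeta)\doteq\frac{2\omega(1+\zeta^2)}{z+\zeta^2}
=2\omega+\frac{2\omega\eps}{z+\zeta^2}.
\]
Since $H^*$ depends on $\Pi$ only through $\Pi(\Pi-g)$, we have
\begin{equation}\label{sym}
H^*(\zeta,g(\zeta)-\Pi)=H^*(\zeta,\Pi).
\end{equation}
For a given $\xi$, we look for $\zeta$ and a real vector $\eta$ with
$\Pi_\xi+\Pi_\eta=g(\zeta)$. Then \eqref{sym} transfers the bound $H_0\le E$
from $\eta$ to $\xi$.

Let $o\doteq i\sqrt z$ and $\kappa\doteq\omega\eps/\sqrt z$. For a large
constant $L$, define the compact set
\[
\mathcal D\doteq\{m+ih:\sqrt{z+m^2}\le h\le L\}.
\]
We refer to its lower boundary as \emph{the hyperbola}. On
$\mathcal D\setminus\{o\}$, let
\[
\alpha(\zeta)\doteq\arctan\frac{2\sqrt z\,m}{|\zeta|^2-z}
=-\arg\frac{\zeta-o}{\zeta-\bar o},\qquad U(\zeta)\doteq2\omega m-\kappa\alpha(\zeta).
\]
Thus $\alpha$ is the hyperbolic polar angle about $o$, and $2\partial_\zeta U=g$.
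For $\theta\in[-\pi,\pi]$, define
\[
\Psi(\xi,\theta,\zeta)\doteq\log A_\zeta(\xi)+\log A_\zeta(\eta_\theta)
-R(\theta)+U(\zeta).
\]
Writing $\eta=\eta_\theta$, we have
\begin{equation}\label{grad}
2\partial_\zeta\Psi=g-\Pi_\xi-\Pi_\eta .
\end{equation}
By \eqref{f1}, $|2\partial_\zeta\Psi-2\omega|\le2/h+2\omega\eps/(h^2-z)$. We fix
$L$ so large that, for all $\xi$ and $\theta$,
\begin{equation}\label{top}
\partial_m\Psi>|\partial_h\Psi|\quad\text{on }\mathcal D\cap\{h\ge L-1\}.
\end{equation}

We cover $\mathcal D$ by geodesic arcs $\Gamma_a$, indexed by
$a\in[-\sqrt{L^2-z},\pi/2]$, which we call \emph{leaves}.
\begin{itemize}
\item For $a\le0$, $\Gamma_a\doteq\mathcal D\cap\{m=a\}$.
\item For $0<a<\pi/2$, $\Gamma_a\doteq\{o\}\cup\{\zeta\in\mathcal D:\alpha(\zeta)=a\}$.
This is an arc of the circle through $o$ with center $c=\sqrt z\cot a$. It runs
from $o$ to the highest point of that circle, which lies on the hyperbola,
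unless it meets the line $h=L$ first.
\item $\Gamma_{\pi/2}\doteq\{o\}$.
\end{itemize}
When $o$ is regarded as a point of $\Gamma_a$, we set $\alpha(o)=a$.

The function $U$ is convex on every leaf. For $a=0$ it vanishes. For
$0<a<\pi/2$, let $\tau\ge0$ be arc length from the highest point of the circle.
Then $\alpha$ is constant, and $m=c-\sqrt{z+c^2}\tanh\tau$ is convex in $\tau$.
For $a<0$, write $h=\sqrt{z+a^2}\,e^\tau$ with $\tau\ge0$. Then $m$ is constant,
and
\[
-\alpha=\arctan\frac{\sqrt z}{|a|}-\arctan\frac{\sqrt z\tanh\tau}{|a|}
\]
is convex in $\tau$. By Lemma \ref{forms}, it follows that for nonreal $\xi$ the
function $\Psi(\xi,\theta,\cdot)$ has a unique minimizer on each leaf. Define
\begin{equation}\label{Phi}
V(\xi,\theta,a)\doteq\min_{\zeta\in\Gamma_a}\Psi(\xi,\theta,\zeta),\qquad
\Phi(\xi)\doteq\max_{\theta,a}V(\xi,\theta,a).
\end{equation}
The function $V$ is continuous. This needs comment only as $a\uparrow0$. In that
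limit, $-\alpha$ is nonnegative on $\Gamma_a$ and tends to zero uniformly away
from $o$, which suffices. Since $\mathcal D$ is compact, $\Phi$ is a locally
Lipschitz element of $\mathcal F$.

\subsection{Optimality Conditions}

Fix a nonreal $\xi$ and a maximizer $(\theta,a)$ in \eqref{Phi}. Let
$\eta=\eta_\theta$, and let $\zeta=m+ih$ be the minimizer on $\Gamma_a$. We use
Danskin's theorem \cite{Dan} in the following form: a minimum over a compact
set, of functions that are $C^1$ in a parameter with jointly continuous
derivative, is differentiable wherever the minimizer is unique, and its
derivative is that of the minimizing function.

\begin{lemma}\label{opt-theta}
We have $|\Pi_\eta|=1/h$, $\re\Pi_\eta<\omega$ and $H^*(\zeta,\Pi_\eta)\le E$.
Moreover, either $H^*(\zeta,\Pi_\eta)=E$ or $\Pi_\eta=-i/h$.
\end{lemma}

\begin{proof}
Let $v=\partial_\theta\log A_\zeta(\eta_\theta)$. As $\eta$ is real, \eqref{f1}
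and \eqref{f2} give $|\Pi_\eta|=1/h$ and $H^*(\zeta,\Pi_\eta)=H_0(\theta,v)$.
Also $\partial_\theta V=v-v_E(\theta)$. Since $\eta_{-\pi}=-\eta_\pi$ and
$R(\pi)<R(-\pi)$, we have $\theta\ne-\pi$. If $|\theta|<\pi$, then
$v=v_E(\theta)$. Hence $H_0(\theta,v)=E$ and
$\re\Pi_\eta=p_E(\tan\frac\theta2)<\omega$. If $\theta=\pi$, then $v\ge v_E(\pi)$,
and so $H_0(\pi,v)=-2\omega v\le E$. In this case $A_\zeta(\eta)=1/h$, so
$\Pi_\eta=-i/h$.
\end{proof}

\begin{lemma}\label{opt-zeta}
One of the following holds.
\begin{enumerate}
\item[(i)] $\zeta\ne o$ and $\Pi_\xi+\Pi_\eta=g(\zeta)$.
\item[(ii)] $\zeta=o$ and $\re(\Pi_\xi+\Pi_\eta)\ge2\omega$.
\item[(iii)] $\zeta\ne o$ lies on the hyperbola, the restriction of $\Psi$ to
the hyperbola has a local maximum at $\zeta$, and
$\Pi_\xi+\Pi_\eta=g(\zeta)+r\zeta$ for some $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We suppress $\xi$ and $\theta$. Let $\zeta_b$ be the minimizer on $\Gamma_b$. By
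uniqueness and the continuity of $V$, $\zeta_b\to\zeta$ as $b\to a$. By the
choice of $a$, $V(b)\le V(a)$ for all $b$.

\emph{Case 1: $\zeta$ is interior to $\mathcal D$.} The derivative of $\Psi$
along $\Gamma_a$ vanishes at $\zeta$, and the leaves foliate a neighborhood of
$\zeta$. Suppose that a transversal derivative is nonzero, and take $b$ near $a$
on the side towards which $\Psi$ increases. Moving $\zeta_b$ back to $\Gamma_a$
in this transversal direction strictly lowers $\Psi$. So $V(b)>V(a)$, a
contradiction. By \eqref{grad}, (i) holds.

\emph{Case 2: $\zeta\neq o$ is on the hyperbola and $h<L$.} The leaves meet the
hyperbola transversally near $\zeta$. The derivative of $\Psi$ at $\zeta$ along
$\Gamma_a$, directed into $\mathcal D$, is nonnegative. If it vanishes, then the
argument of Case 1, with the level curves of $h^2-m^2$ as transversals, gives
(i). If it is positive, then $\zeta_b$ lies on the hyperbola for all $b$ near
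$a$. Hence $\Psi$ restricted to the hyperbola has a local maximum at $\zeta$,
and $\nabla\Psi(\zeta)$ is a positive multiple of the inward normal $(-m,h)$.
That is, $2\partial_\zeta\Psi=-r\zeta$ with $r>0$, and (iii) holds.

\emph{Case 3: $h=L$.} We show that this cannot occur. The leaf that ends at the
right corner of $\mathcal D$ arrives there horizontally, so by \eqref{top} that
corner is not a minimizer. Otherwise, take $b$ slightly larger than $a$. Then
$\zeta_b$ is reached from $\Gamma_a$ by a short horizontal segment directed to
the right or, if $\zeta$ is the left corner, by a segment directed to the right
with slope in $[-1,0]$. By \eqref{top}, $V(b)>V(a)$, a contradiction.

\emph{Case 4: $\zeta=o$.} Write $\Psi=\Psi_0-\kappa\alpha$, where $\Psi_0$ is
smooth near $o$.

If $0<a<\pi/2$, take $b\uparrow a$ and rotate $\zeta_b$ about $o$ onto
$\Gamma_a$. This lowers $-\kappa\alpha$ by $\kappa(a-b)$. Since
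$\zeta_b\to o$, the change in $\Psi_0$ is of smaller order than $a-b$. So
$V(b)>V(a)$, a contradiction.

If $a=0$, take $b\uparrow0$ and write $\zeta_b=b+ih_b$. Then
$\Psi(\zeta_b)-\Psi(ih_b)=\kappa|\alpha(\zeta_b)|+O(|b|)$, and
$|\alpha(\zeta_b)|/|b|\to\infty$ because $|\zeta_b|^2\to z$. Again $V(b)>V(a)$.

Thus $a=\pi/2$. For $b$ near $\pi/2$, the leaf $\Gamma_b$ is short and leaves $o$
almost horizontally to the right. If $\partial_m\Psi_0(o)>0$, then $\zeta_b=o$
and $V(b)=V(a)+\kappa(a-b)>V(a)$. Therefore
$\partial_m\Psi_0(o)=2\omega-\re(\Pi_\xi+\Pi_\eta)\le0$, which is (ii).
\end{proof}

\begin{proposition}\label{key}
$H^*(\zeta,\Pi_\xi)\le E$.
\end{proposition}

\begin{proof}
In case (i) of Lemma \ref{opt-zeta}, this follows from \eqref{sym} and Lemma
\ref{opt-theta}. In case (ii) we have $\re\Pi_\xi>\omega$, and so
$H^*(o,\Pi_\xi)=-\omega\eps\re\Pi_\xi<-\omega^2\eps<E$.

Consider case (iii). Here $m\ne0$ and $z+\zeta^2=2imh$, so that
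\[
g=2\omega-\frac{i\omega\eps}{mh},\qquad g'=\frac{\omega\eps\zeta}{m^2h^2}.
\]
We first use the second order condition. Parametrize the hyperbola so that
$\dot\zeta=i\bar\zeta$, which gives $\ddot\zeta=\zeta$. By \eqref{grad} and
\eqref{f3}, the second derivative of $\Psi$ along it is
\begin{align*}
\ddot\Psi&=-r\re(\zeta^2)-\re(g'\bar\zeta^2)
+\frac1h\re\bigl[i(g+r\zeta)\bar\zeta^2\bigr]\\
&\qquad+\sum_{\Pi\in\{\Pi_\xi,\Pi_\eta\}}
\Bigl[\tfrac12\re(\Pi^2\bar\zeta^2)+|\zeta|^2\bigl(h^{-2}-\tfrac12|\Pi|^2\bigr)\Bigr].
\end{align*}
The sum is nonnegative by \eqref{f1}. Using $\bar\zeta^2=-z-2imh$ and
$|\zeta|^2+z=2h^2$, the terms on the first line add up to
$2rh^2+4\omega m-2\omega\eps/m$. Since $\ddot\Psi\le0$, we get
$rh^2\le\omega(\eps-2m^2)/m$. For either sign of $m$, this implies
\begin{equation}\label{second}
rm>-2\omega\qquad\text{and}\qquad rmh^2<\omega\eps .
\end{equation}

Next, associate with $\Pi$ the numbers $\mu=\omega-\re\Pi$ and
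$\nu=\omega\eps+2mh\im\Pi$. On the hyperbola,
\begin{equation}\label{munu}
H^*(\zeta,\Pi)=\mu\nu-\omega^2\eps,\qquad
|\Pi|^2=(\mu-\omega)^2+\frac{(\nu-\omega\eps)^2}{4m^2h^2}.
\end{equation}
The relation $\Pi_\xi+\Pi_\eta=g+r\zeta$ becomes
\begin{equation}\label{rel}
\mu_\xi=-\mu_\eta-rm,\qquad\nu_\xi=-\nu_\eta+2rmh^2 .
\end{equation}
By Lemma \ref{opt-theta}, $\mu_\eta>0$, and either
$\mu_\eta\nu_\eta=E+\omega^2\eps>0$ or $\nu_\eta=\omega\eps-2m$. In particular,
$\nu_\eta>0$ if $m<0$.

It suffices to show that $\mu_\xi\nu_\xi\le0$. Suppose not. If $m>0$, then
\eqref{rel} gives $\mu_\xi<0$, hence $\nu_\xi<0$, hence $\nu_\eta>0$. If $m<0$,
then $\nu_\eta>0$ gives $\nu_\xi<0$, hence $\mu_\xi<0$. So in both cases
$\mu_\xi,\nu_\xi<0<\mu_\eta,\nu_\eta$. By \eqref{second} and \eqref{rel},
\[
\omega-\mu_\xi>\max\{\omega,\mu_\eta-\omega\}\ge|\mu_\eta-\omega|,\qquad
\omega\eps-\nu_\xi>\max\{\omega\eps,\nu_\eta-\omega\eps\}\ge|\nu_\eta-\omega\eps| .
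\]
Then \eqref{munu} gives $|\Pi_\xi|>|\Pi_\eta|=1/h$, which contradicts \eqref{f1}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t-eig} for $z<1$]
Almost every $\xi$ is a nonreal point at which $\Phi$ is differentiable. Fix
such a point, and let $(\theta,a,\zeta)$ be as above. We have
$\Phi\ge V(\cdot,\theta,a)$, with equality at $\xi$. By Danskin's theorem,
$s(\Phi,\xi)=s(\log A_\zeta,\xi)$. Since $|\zeta|^2\ge z$ on $\mathcal D$,
\eqref{f2} and Proposition \ref{key} give $\bar H(s(\Phi,\xi))\le E$. Apply Lemma
\ref{sub} and let $E\downarrow\Lambda(z)$.
\end{proof}

\section{Proof of the Lower Bound}\label{s-lower}

\subsection{Analysis for $z\ge1$}

We begin with cases (a) and (c), where a constant control suffices. Given $b>0$,
take $w=(b^2+\omega^2)/(2\omega)$. Conjugation by an exponential of $J_0$ turns
$K+wJ_-$ into the Hermitian matrix
\[
\frac b2(J_++J_-)-\frac1{2j}J_+J_- .
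\]
Let $x\in[0,1]$, and let $\xi$ be a real unit vector with $2\xi_1\xi_2=x$. The
expectation of this matrix in the state $\xi^{\otimes N}$ is
$j(bx-x^2/2)+O(1)$, which is a lower bound for its largest eigenvalue. By Lemma
\ref{control},
\[
\liminf_{N\to\infty}\Lambda_N(z)/j\ge2bx-x^2-w^2/z .
\]
In case (a), take $b=x=\omega\sqrt{2z-1}$. Then $w=\omega z$, and the bound is
$\omega^2(z-1)$. In case (c), take $b=\omega h$ and $x=1$. Then $w=z/h$, and the
bound is $2\omega h-1-z/h^2=\Lambda(z)$.

In case (b) we may assume $1<z\le\omega$, since $\Lambda_N(1)=0$. Choose $u_*$
with $|u_*|=1$ and $\re u_*=z/\omega$. Write $H(u,p)$ for $H$ evaluated at
\eqref{chart}. A direct computation gives
\[
H(u_*,p)=z-1+(z+1)\bigl(\re(u_*p)-1\bigr)^2+(z-1)\bigl(\im(u_*p)\bigr)^2 .
\]
The quadratic part is positive definite, so $\inf_pH(u,p)\to z-1$ as $u\to u_*$.

The function $S_N(u)\doteq\Phi_N(1,u)$ is subharmonic, and it equals
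$\log|u|^2+O(1)$ at infinity. Fix $\delta>0$, let
$t(u)\doteq|u-u_*|^2/\delta^2$, and let $S^*\doteq\max_{t\le1}S_N$. By the maximum
principle, $S_N\le S^*+\log t$ on $\{t>1\}$. On that set, therefore,
$S_N-t<S^*-1$. It follows that $S_N-t$ attains its maximum at a point $u_N$ with
$|u_N-u_*|\le\delta$. Apply Lemma \ref{touch} with
$\Phi=\log|\xi_1|^2+t(\xi_2/\xi_1)$ to obtain
\[
\liminf_{N\to\infty}\Lambda_N(z)/j\ge\inf_{|u-u_*|\le\delta}\ \inf_pH(u,p).
\]
Letting $\delta\to0$ completes the proof for $z\ge1$.

\subsection{Analysis for $z<1$}

Write $\Lambda=\Lambda(z)$. Given $T$ and $w$, and with $G$ as in \eqref{G},
define
\[
\mathcal J(\beta)\doteq4\gamma(G_T)-\int_0^T\bigl(\beta^2+w^2/z+1\bigr)\,dt,
\qquad\beta\in L^2[0,T].
\]
When $N$ is odd, $\chi_N$ changes sign, so we must also rule out cancellations
in Lemma \ref{HS}. This is the purpose of the second assertion below.

\begin{lemma}\label{orbit}
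There exist $T>0$, a continuous control $w$, a sign $\varsigma\in\{-1,1\}$ and
$\beta_0\in L^2[0,T]$ such that $\mathcal J(\beta_0)=T\Lambda$ and
\[
\sup\{\mathcal J(\beta):\varsigma\tr G_T\le2\}<T\Lambda .
\]
\end{lemma}

\begin{proof}
Let $s_-(\theta)$ and $s_0(\theta)$ be given by \eqref{sreal} with
$v=v_\Lambda(\theta)$, and let $R(\theta)=\int_0^\theta v_\Lambda$ for
$\theta\in\mathbb R$. Consider any $w$ and $\beta$, and a nonzero real solution
$\xi(t)=G_t\xi(0)=|\xi(t)|\eta_{\theta(t)}$, with $\theta$ continuous. Then
\begin{equation}\label{polar}
\dot\theta=-\beta\sin\theta+w(1+\cos\theta)-\omega,\qquad
\frac d{dt}\log|\xi|^2=\beta\cos\theta+w\sin\theta .
\end{equation}
Completing squares and using $H_0(\theta,v_\Lambda)=\Lambda$, we find
\begin{equation}\label{verif}
2\frac d{dt}\bigl[\log|\xi|^2+R(\theta)\bigr]-\beta^2-\frac{w^2}z-1
=\Lambda-(\beta-s_0)^2-\frac{(w-zs_-)^2}z .
\end{equation}
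If both squares vanish, then \eqref{polar} reduces to
$\dot\theta=f_\Lambda(\theta)$.

Suppose that $|\tr G_T|>2$, and take $\xi(0)$ to be an expanding eigenvector.
Then $\theta(T)=\theta(0)-2\pi n$ for an integer $n$, and $\tr G_T$ has the sign
of $(-1)^n$. By \eqref{polar}, $\theta$ crosses odd multiples of $\pi$ only
downwards, so $n\ge0$. Integrating \eqref{verif} gives
\[
\mathcal J(\beta)=T\Lambda+2nW(\Lambda)
-\int_0^T\Bigl[(\beta-s_0)^2+\frac{(w-zs_-)^2}z\Bigr]dt\le T\Lambda ,
\]
and equality forces $\dot\theta=f_\Lambda(\theta)$. If instead $|\tr G_T|\le2$,
then $\gamma(G_T)=0$, and $\mathcal J(\beta)\le-T<T\Lambda$ by Lemma
\ref{circle}(iii).

We now choose the control. If $q(z)>0$, then $f_\Lambda<0$. Let $T$ be the time
that the flow $\dot\theta=f_\Lambda(\theta)$ needs for one turn, let
$\theta_0(\cdot)$ be any solution, and set $n_0=1$. If $q(z)=0$, let $T=1$, let
$\theta_0$ be constant and equal to a zero of $f_\Lambda$, and set $n_0=0$.
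Since $f_\Lambda$ is Lipschitz, in both cases every solution with
$\theta(T)=\theta(0)-2\pi n$ has $n=n_0$. Also, $n_0W(\Lambda)=0$ by Lemma
\ref{circle}(ii). Set
\[
w=zs_-(\theta_0),\qquad\beta_0=s_0(\theta_0),\qquad\varsigma=(-1)^{n_0}.
\]
For $\beta=\beta_0$, the function $\theta_0$ solves \eqref{polar}. So
$\eta_{\theta_0(0)}$ is an eigenvector of $G_T$, with an eigenvalue
$\varsigma e^{\gamma_0}$, and \eqref{verif} gives
\[
4\gamma_0=T\Lambda+\int_0^T(\beta_0^2+w^2/z+1)\,dt>0 .
\]
Hence $\gamma_0=\gamma(G_T)$ and $\mathcal J(\beta_0)=T\Lambda$.

We have shown that $\mathcal J(\beta)<T\Lambda$ whenever $\varsigma\tr G_T\le2$.
The supremum over this set, if it is nonempty, is attained. Indeed,
$\gamma(G_T)\le C+\frac12\int|\beta|$, and $\beta\mapsto G_T$ is weakly
continuous on bounded subsets of $L^2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t-eig} for $z<1$]
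Take $T$, $w$, $\varsigma$ and $\beta_0$ from Lemma \ref{orbit}, and let $Z$ be
as in Lemma \ref{HS}. By Schilder's theorem, $Z$ satisfies an LDP on $C[0,T]$
with speed $j$ and rate function $\frac12\int\dot Z^2$. The set
$O\doteq\{Z:\varsigma\tr G_T>2\}$ is open and contains the path
$\int_0^\cdot\beta_0$. On $O$ we have $\varsigma^N\chi_N(G_T)\ge e^{N\gamma(G_T)}$,
and everywhere $|\chi_N(G_T)|\le(N+1)e^{N\gamma(G_T)}$.

We apply Varadhan's lemma \cite[Section 4.3]{DZ} to $e^{N\gamma(G_T)}$, using
its lower bound on $O$ and its upper bound on the closed set $O^c$. The required
moment condition holds by Lemma \ref{HS}. By Lemma \ref{orbit}, the contribution
of $O^c$ to $\mathbb E[\chi_N(G_T)]$ is exponentially smaller than that of $O$.
Consequently,
\[
\liminf_{N\to\infty}\frac2j\log|\tr M_T|-\frac1z\int_0^Tw^2\,dt
\ge\mathcal J(\beta_0)=T\Lambda .
\]
Since $e^{\gamma(M_T)}\ge|\tr M_T|/(N+1)$, Lemma \ref{control} gives
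$\liminf_N\Lambda_N(z)/j\ge\Lambda$.
\end{proof}

\section{Proof of the Large Deviation Principle}\label{s-ldp}

\begin{proof}[Proof of Theorem \ref{t-ldp}]
Let $c_N(\lambda)\doteq\Lambda_N(e^\lambda)/j$ and
$c(\lambda)\doteq\Lambda(e^\lambda)$. By Lemma \ref{pf}, $c_N$ is a finite,
differentiable limit of scaled cumulant generating functions. The
G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} shows that $P^N(t)/(jt)$
satisfies an LDP as $t\to\infty$, with speed $jt$ and rate function
$I_N(k)=\sup_\lambda[k\lambda-c_N(\lambda)]$.

By Theorem \ref{t-eig} and convexity, $c_N\to c$ locally uniformly. We have
$c\ge-1$, and $c$ grows superlinearly as $\lambda\to\infty$. Hence, for $k$ in a
compact subset of $(0,\infty)$ and large $N$, concavity confines the supremum
that defines $I_N(k)$ to a fixed compact interval. So $I_N\to I$ locally
uniformly on $(0,\infty)$. For large $N$, the function $I_N$ is therefore finite
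and continuous near $[k_1,k_2]$, and the inner limit in the theorem equals
$-\min_{[k_1,k_2]}I_N$. The first assertion follows.

At a point of differentiability, $I(k)=k\log z-\Lambda(z)$ for
$k=z\Lambda'(z)$. In cases (a) and (b) of Theorem \ref{t-eig}, this gives
$\omega^2\ell(k/\omega^2)$ and $\ell(k)$, respectively. In case (c), the
expression for $\Lambda$ is stationary in $h$, so
$k=z/h^2=\omega(h+1/h)/2$. Then $\log h=\operatorname{arcosh}(k/\omega)$, and
$I(k)=\ell_\omega(k)$. This proves (i) and (ii).

Finally, let $\omega>1$. The zero set of $I$ is the interval
$[\Lambda'(1-),\Lambda'(1+)]$, and $\Lambda'(1+)=1$ by case (b). For $z$ near
$1$, the polynomial $Q$ is positive. By dominated convergence, as $z\uparrow1$
and $q\downarrow0$,
\[
\frac{\mathcal A(z,q)}q=\int_{-\infty}^\infty
\frac{2\,dy}{\sqrt{Q^2+4q(z+y^2)}+Q}\longrightarrow
\int_{-\infty}^\infty\frac{dy}{\omega y^2-2y+\omega}=\frac\pi{\sqrt{\omega^2-1}} .
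\]
Therefore $q(z)/(1-z)\to\omega\sqrt{\omega^2-1}$, and \eqref{low} gives
$\Lambda'(1-)=k_*$.
\end{proof}

\end{document}
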